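# A sharp degree bound for rational invariants of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a faithful representation of a finite group $G$ over any field, and let $\rho-1$ be the dimension of the affine hull of a generic orbit. We prove that the field of rational invariants is generated by polynomials of degree at most $3|G|/\rho$, and that this is sharp. In coprime characteristic, the analogous bound separates any given orbit from all others. We also prove in full the conjecture of Blum-Smith, Garcia, Hidalgo and Rodriguez for $\mathbb Z/p$, and answer their question about its equality cases.

## 1. Introduction

Let $G$ be a finite group of order $n>1$, and let $V$ be a faithful finite-dimensional representation over a field $k$. We study two numbers:

- $\beta=\beta_{\rm field}(G,V)$ is the least $d$ such that the invariant polynomials of degree $\le d$ generate the field $k(V)^G$.
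- $D=D_{\rm span}(G,V)$ is the least $d$ such that the polynomials of degree $\le d$ span $k(V)$ over $k(V)^G$.

For $z\in V$ put $\hat z=(1,z)\in k\oplus V$, and let $\rho(z)$ be the rank of $\{\widehat{gz}:g\in G\}$. Let $\rho=\rho(G,V)$ be the maximum of $\rho(z)$ over $V\otimes\bar k$. Thus $2\le\rho\le n$.

If $\operatorname{char}k\nmid n$, and the irreducible representation $\lambda$ over $\bar k$ has dimension $d_\lambda$ and multiplicity $a_\lambda$ in $V$, then
$$\rho=1+\sum_{\lambda\ne\mathbf 1}d_\lambda\min(a_\lambda,d_\lambda).$$
For abelian $G$ this reads $\rho=m+1$, where $m$ is the number of distinct nontrivial characters in $V$.

### Previous results

Fleischmann, Kemper and Woodcock proved $\beta\le n$ in every characteristic [FKW, Cor. 2.3]. At the other extreme, $\beta\le3$ in characteristic zero if $V$ contains the regular representation. This is due to Edidin and Katz [EK], after the abelian case in [BBK+].

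Blum-Smith and Derksen [BD] proved $\beta\le2D+1$ when $\operatorname{char}k\nmid n$. They also proved $D\le n-1$ in every characteristic, refining a result of Kollár and Tiep [KT].

For $G=\mathbb Z/p$ and $\operatorname{char}k\ne p$, Blum-Smith, Garcia, Hidalgo and Rodriguez proved $\beta\le(p+3)/2$ when $m\ge3$. They conjectured [BGHR, Conj. 5.1] that
$$\beta\le\left\lceil\frac p{\lceil m/2\rceil}\right\rceil .$$
Blum-Smith, Crane, Guzman, Menenses and Song-Hurewitz [BCG+] proved this when $p$ is large in terms of $m$ and the set of characters is closed under inversion. For $p$ large in terms of $m$, they also proved a weaker version that allows non-polynomial generators. In coprime characteristic they showed that $D\le n/2$ for every $G$, provided $\rho\ge3$.

### New results

**Theorem A.** *For every finite group and every faithful representation over any field,*
$$\beta_{\rm field}(G,V)\le\frac{3|G|}{\rho(G,V)}.$$
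*In particular, the invariants of degree $\le3$ generate $k(V)^G$ whenever $\rho>\frac34|G|$.*

At $\rho=3$ this is the bound of [FKW]. At $\rho=n$ it is the bound of [EK], now in every characteristic.

The theorem is also sharp between these extremes. Take any finite group $G'$, any $h\ge3$, and a faithful character $\chi$ of $\mathbb Z/h$. Put
$$G=\mathbb Z/h\times G',\qquad V=(\mathbf 1\oplus\chi\oplus\chi^{-1})\otimes\mathbb CG'.$$
Then $\rho=3|G'|$. Every invariant of degree $<h$ is also invariant under $\mathbb C^\times$ acting with weights $0,1,-1$ on the three summands. Hence $\beta\ge h=3n/\rho$. The case $h=4$ shows that the threshold $\frac34$ is optimal.

**Theorem B.** *Let $G=\mathbb Z/p$ with $p$ an odd prime, and suppose $\operatorname{char}k\ne p$. Let $S\subset\mathbb Z/p$ be the set of nontrivial characters of $V\otimes\bar k$. Put $m=|S|$ and $\kappa=\lceil m/2\rceil$. Then*
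$$\beta\le\lceil p/\kappa\rceil .$$
*If $p>21\kappa^3$, equality holds if and only if $cS\subseteq\{\pm1,\dots,\pm\kappa\}$ for some $c\in(\mathbb Z/p)^\times$.*

This proves the conjecture for all $p$ and $m$, and answers [BGHR, Question 5.4].

The next theorem extends the conjectured bound for even $m$ to all finite groups. Define
$$\delta=\max_{1\ne H\trianglelefteq G}\frac{|H|-1}{\rho(H,V)-1}.$$

**Theorem C.** *Over any field:*

1. *$\beta\le\lfloor2\delta\rfloor+1$ and $D\le\lceil\delta\rceil$.*
2. *$D\le\max(2,\,2n/\rho-1)$, and $D\le n/2$ if $\rho\ge3$.*
3. *$\beta\le2D+1$.*

Parts 2 and 3 remove the hypothesis on the characteristic from the corresponding theorems of [BCG+] and [BD]. For abelian groups in coprime characteristic, the first bound in part 2 is a known estimate for diameters of Cayley digraphs; see [KL].

Our last theorem needs no genericity.

**Theorem D.** *Suppose $\operatorname{char}k\nmid n$, and let $x,y\in V$. If all invariants of degree at most $3n/\rho(x)$ agree at $x$ and $y$, then $y\in Gx$.*

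Orbit recovery from noisy samples is the application that motivated [BGHR]. By [BBK+, Thm. 2.15], Theorem D shows that the orbit of any real signal $x$ can be estimated at large noise level $\sigma$ from $O(\sigma^{6n/\rho(x)})$ samples.

**Method.** We treat an orbit as a configuration of points and interpolate on it. Lemma 2.2 is a form of Segre's bound for simple and double points, and the idea of proving such bounds by matroid partition is due to Nagel and Trok [NT]. An argument modelled on the atoms of Hamidoune's isoperimetric method then shows that the densest part of a generic orbit is an orbit of a normal subgroup. Subgroups with collinear orbits need a separate analysis. Theorems B and D also use the splitting theorem of Lovitz and Petrov [LP]. Tensor decomposition was applied to the regular representation in [BBK+, EK].

## 2. Field generation and interpolation

Neither $\beta$ nor $D$ changes under extension of $k$ ([BGHR, Lemma 2.1], [BD, Lemma 2.2]). In Sections 2–4 we therefore take $k$ algebraically closed.

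Let $\Omega$ be an algebraic closure of $L=k(V)$. A point of $V_\Omega=V\otimes\Omega$ is *generic* if its coordinates are algebraically independent over $k$. Let $x$ be the generic point whose coordinates are the coordinate functions of $V$.

A *$d$-invariant* is a $G$-invariant polynomial of degree $\le d$ with coefficients in $\Omega$. It is an $\Omega$-linear combination of such polynomials with coefficients in $k$. We write $\partial_v$ for the derivative in the direction $v$.

**Lemma 2.1.** *We have $\beta\le d$ if the following two conditions hold.*

*(a) If $y\in V_\Omega$ is generic and all $d$-invariants agree at $x$ and $y$, then $y\in Gx$.*

*(b) If $v\in V_\Omega$ and $\partial_vf(x)=0$ for all $d$-invariants $f$, then $v=0$.*

*Proof.* Let $F\subseteq L^G$ be the field generated over $k$ by the invariants of degree $\le d$. By (b), $L$ has no nonzero $F$-derivation. Since $L/F$ is finitely generated, it is finite and separable.

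An $F$-embedding $L\to\Omega$ sends $x$ to a point $y$ as in (a), and is determined by $y$. So $[L:F]\le n=[L:L^G]$, and $F=L^G$. ∎

We use Edmonds' partition theorem [Ed]: *a finite family of vectors can be partitioned into $d$ linearly independent subfamilies if and only if every subfamily $J$ satisfies $|J|\le d\operatorname{rk}J$.* Empty parts are allowed.

Let $W$ be an $\Omega$-vector space and $P\subset\mathbb P(W)$ a finite set. We represent its points by vectors. Call $P$ *$d$-sparse* if
$$2(|T|-1)<d(\operatorname{rk}T-1)\qquad\text{for all }T\subseteq P\text{ with }|T|\ge2 .$$

**Lemma 2.2.** *Let $z\in P$ and $d\ge1$.*

*(i) Suppose $|T|-1\le d(\operatorname{rk}T-1)$ for all nonempty $T\subseteq P$. Then some form of degree $d$ equals $1$ at $z$ and vanishes on $P\setminus\{z\}$.*

*(ii) The hypothesis of (i) holds if $P$ is a union of two $d$-sparse sets.*

*(iii) Suppose $P$ is $d$-sparse and $v\in W\setminus\Omega z$. Then some form $f$ of degree $d$ has $\partial_vf(z)=1$ and vanishes to order at least two at each point of $P\setminus\{z\}$.*

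*Proof.* (i) The image of $J\subseteq P\setminus\{z\}$ in $W/\Omega z$ has rank $\operatorname{rk}(J\cup\{z\})-1$. By Edmonds' theorem, $P\setminus\{z\}$ splits into $d$ parts that are independent modulo $z$. For each part choose a linear form that vanishes on it and equals $1$ at $z$. Take the product.

(ii) The inequality is clear if $|T|\le2$. Otherwise one of the two sparse sets contains a subset $T'\subseteq T$ with $|T'|\ge|T|/2>1$. Then
$$|T|-1\le2(|T'|-1)+1\le d(\operatorname{rk}T'-1)\le d(\operatorname{rk}T-1).$$

(iii) In $W/\Omega z$, take the family consisting of $v$ and two copies of each point of $P\setminus\{z\}$. Consider a subfamily that involves a nonempty set $J$ of these points. It has at most $2|J|+1\le d(\operatorname{rk}(J\cup\{z\})-1)$ members. So the family splits into $d$ independent parts.

For the part containing $v$, choose a linear form that equals $1$ at $v$ and vanishes at $z$ and on the rest of that part. For the other parts choose linear forms as in (i). The two copies of a point lie in different parts, so the product has the required properties. ∎

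For a polynomial $f$, put $\operatorname{Tr}f=\sum_{g\in G}f\circ g$. Note that
$$\partial_v(\operatorname{Tr}f)(z)=\sum_g(\partial_{gv}f)(gz).$$

**Lemma 2.3.** *Let a finite group $G$ act linearly on an $\Omega$-vector space. Suppose that $z$ has trivial stabilizer and that $\widehat{Gz}$ is $d$-sparse. Then the $d$-invariants separate $Gz$ from every other orbit $Gy$ for which $\widehat{Gy}$ is $d$-sparse. Moreover, for every $v\ne0$ some $d$-invariant has nonzero derivative at $z$ in the direction $v$.*

*Proof.* By Lemma 2.2(i) and (ii), some polynomial $f$ of degree $\le d$ equals $1$ at $z$ and vanishes on the rest of $Gz\cup Gy$. Then $\operatorname{Tr}f$ equals $1$ at $z$ and $0$ at $y$. For the second claim, apply Lemma 2.2(iii) to $\hat z$ and $(0,v)$, dehomogenize, and take the trace. ∎

## 3. Proof of Theorem C

For $T\subseteq G$ let $r(T)$ be the rank of $\{\widehat{gx}:g\in T\}$. This rank is the same at every generic point. Hence $r(gT)=r(T)=r(Tg)$, and $r(H)=\rho(H,V)$ for every subgroup $H$. By faithfulness, $r(T)\ge2$ whenever $|T|\ge2$.

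**Lemma 3.1.** *Every nonempty $T\subseteq G$ satisfies $|T|-1\le\delta\,(r(T)-1)$.*

*Proof.* Let $\delta'$ be the maximum of $(|T|-1)/(r(T)-1)$ over all subsets with $|T|\ge2$. The function
$$\phi(T)=\delta'(r(T)-1)-(|T|-1)$$
is nonnegative on nonempty sets. It satisfies
$$\phi(T\cup T')+\phi(T\cap T')\le\phi(T)+\phi(T').$$
Call a nonempty set *tight* if $\phi$ vanishes on it. Then the union of two intersecting tight sets is tight. Left and right translates of tight sets are also tight.

Let $H$ be the union of all tight sets containing $1$. It is tight and has at least two elements. If $g\in H$, then $g^{-1}H$ is tight and contains $1$, so $g^{-1}H\subseteq H$. Thus $H$ is a subgroup. Its conjugates are tight and contain $1$, so it is normal. Hence $\delta'=\delta$. ∎

**Part 1.** By Lemma 3.1, $\widehat{Gy}$ is $d$-sparse for every generic $y$ and every $d>2\delta$. Lemmas 2.3 and 2.1 give $\beta\le\lfloor2\delta\rfloor+1$.

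By Galois theory, $f_1,\dots,f_n$ form a basis of $L$ over $L^G$ exactly when the matrix $(f_i(gx))_{i,g}$ is nonsingular. So $D$ is the least degree in which every function on a generic orbit can be interpolated. Lemmas 3.1 and 2.2(i) give $D\le\lceil\delta\rceil$.

For the rest of this section and the next, fix a normal subgroup $H$ attaining $\delta$. Put $h=|H|$, $t=n/h$ and $r=r(H)$. Since $G$ is a union of $t$ cosets of $H$,
$$2\le r\le h,\qquad \rho\le tr,\qquad \delta=\frac{h-1}{r-1}.\tag{1}$$

**Part 2.** By part 1, $D\le1+(h-2)/(r-1)$. If $D\ge3$, this forces $h\ge2r$. Then
$$D+1\le\frac{h+2r-4}{r-1}\le\frac{2h}r\le\frac{2n}\rho,$$
where the middle inequality is equivalent to $(r-2)(h-2r)\ge0$.

If $H\ne G$, then $D\le h-1<n/2$. If $H=G$ and $\rho\ge3$, then $D\le\lceil(n-1)/2\rceil\le n/2$.

**Part 3.** We check the conditions of Lemma 2.1 for $d=2D+1$. Choose $q$ of degree $\le D$ that equals $1$ at $x$ and vanishes on the rest of $Gx$. For (b), use $\operatorname{Tr}(q^2\ell)$, where $\ell$ is affine, $\ell(x)=0$ and $\partial_v\ell\ne0$.

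For (a), let $y\notin Gx$ be generic. For $z\in Gy$, let $q_z$ have degree $\le D$ and restrict to the indicator function of $z$ on $Gy$. If $q_z(x)\ne0$ for some $z$, put $u=q_z\ell$, where $\ell$ is affine and $\ell(z)=0\ne\ell(x)$. Otherwise put $u=1-\sum_zq_z$. In both cases $u$ vanishes on $Gy$ but not at $x$. So $\operatorname{Tr}(qu)$ separates $x$ from $y$. ∎

## 4. Proof of Theorem A

The identity $3h(r-1)-r(2h+r-3)=(r-3)(h-r)$ shows that
$$\frac{2(h-1)}{r-1}+1\le\frac{3h}r\qquad\text{if }3\le r\le h\text{ or }r=h=2.\tag{2}$$
In these cases, Theorem C and (1) give $\beta\le2\delta+1\le3h/r\le3n/\rho$.

It remains to treat $r=2$ and $h\ge3$, when the orbits of $H$ are collinear. Theorem C gives $\beta\le2h-1$. So we may assume $(2h-1)\rho>3ht$, that is,
$$\rho-t>\frac{h+1}{2h-1}\,t>\frac t2.\tag{3}$$
We will show that $\beta\le h+1$. This suffices, because $h+1\le3h/2\le3n/\rho$.

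### 4.1 The structure of $H$

Let $\mathcal N\subset\operatorname{End}V$ be the span of the operators $\eta-1$ with $\eta\in H$. Since $r=2$, we have $\dim\mathcal Nz\le1$ for all $z\in V$. So the evaluation maps $\mathcal N\to V$, $M\mapsto Mz$, form a linear space of maps of rank $\le1$.

The nonzero members of such a space have a common image or a common kernel. Indeed, two rank-one maps with different images and different kernels have a sum of rank two. Hence $\dim\mathcal NV=1$ or $\dim\mathcal N=1$.

Let $g_1=1,g_2,\dots,g_t$ represent the cosets of $H$. The span of $\widehat{Gx}$ is the span of the $t$ vectors $\widehat{g_ix}$ together with the sets $(0,\mathcal Ng_ix)$.

If $\dim\mathcal NV=1$, it follows that $\rho\le t+1$. Then (3) forces $t=1$, and $\beta\le n=h$ by [FKW].

So assume $\mathcal N=kN$. Since $(\eta-1)^2=(\eta^2-1)-2(\eta-1)$, we can scale $N$ so that $N^2=N$ or $N^2=0$. Since $H$ is normal, $gNg^{-1}=\chi(g)N$ for a character $\chi$ of $G$.

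The vectors $Ng_1x,\dots,Ng_tx$ have rank at least $\rho-t$. The group $G$ acts transitively on their index set $G/H$ and preserves the ranks of subfamilies. Let $B$ index a basis of their span, and let $J$ index a nonempty subfamily of rank $s$. Then $s\ge|gB\cap J|$ for every $g$. Averaging over $g$ gives $s\ge|B||J|/t$. By (3),
$$|J|<\frac{2h-1}{h+1}\,s<2s.\tag{4}$$
In particular, $|J|\ge2$ implies $s\ge2$. Also,
$$\frac{4h-2}{h+1}\,s\le h(s-1)+2\qquad(s\ge2).$$
At $s=2$ this inequality says $(h-2)(h-3)\ge0$, and the comparison of slopes says $(h-1)(h-2)\ge0$. Together with (4), it gives $2(|J|-1)<h(s-1)$ for $|J|\ge2$. Therefore:

$(\ast)$ *The $t$ points $[Ng_ix]$ are distinct and form an $h$-sparse set. The same holds with any generic point in place of $x$.*

We now check the conditions of Lemma 2.1 for $d=h+1$. Let $y$ and $v$ satisfy the hypotheses of (a) and (b). We will use repeatedly that $\sum_if\circ g_i$ is $G$-invariant whenever $f$ is $H$-invariant.

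### 4.2 The case $N^2=N$

Here $V=V_0\oplus V_1$, where $V_0=\ker N$ and $V_1=NV$ are $G$-stable. The group $H$ acts trivially on $V_0$. It acts on $V_1$ as the group of $h$ distinct $h$-th roots of unity, so $h\ne0$ in $k$.

Write $z=(z_0,z_1)$. For an affine function $a$ on $V_0$ and a form $b$ of degree $h$ on $V_1$, both over $\Omega$, we have the $(h+1)$-invariant
$$I_{a,b}(z)=\sum_ia(g_iz_0)\,b(g_iz_1).$$

*Condition (a).* By $(\ast)$ and Lemma 2.2, choose $b$ with $b(x_1)=1$ that vanishes at all other points of $\{[g_ix_1]\}\cup\{[g_iy_1]\}$. Then $I_{1,b}(y)=I_{1,b}(x)=1$. So exactly one $i$ has $g_iy_1=\zeta x_1$ for a scalar $\zeta$, and $\zeta^h=1$.

Replacing $y$ by a $G$-translate, we may assume $y_1=x_1$. Now $I_{a,b}(y)=I_{a,b}(x)$ says $a(y_0)=a(x_0)$ for every $a$. Hence $y=x$.

*Condition (b).* If $v_1\notin\Omega x_1$, Lemma 2.2(iii) gives $b$ with $\partial_vI_{1,b}(x)=1$, a contradiction. So $v_1=cx_1$ for a scalar $c$. Choose $b$ with $b(x_1)=1$ and $b(g_ix_1)=0$ for $i>1$. By Euler's identity,
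$$0=\partial_vI_{a,b}(x)=\partial_{v_0}a+ch\,a(x_0).$$
Taking $a=1$ gives $c=0$. Varying $a$ then gives $v_0=0$.

### 4.3 The case $N^2=0$

Here $H=\{1+cN:c\in C\}$ for an additive subgroup $C\subset k$ of order $h$. So $k$ has positive characteristic, and $h$ is a power of it. Normality gives $\chi(g)C=C$.

*Step 1.* The group $G/H$ acts on $\bar V=V/NV$, and $N$ factors through $\bar V$. So each subfamily of the vectors $\widehat{g_i\bar x}$ has rank at least that of the corresponding vectors $Ng_ix$. These $t$ points are therefore distinct, form an $h$-sparse set, and satisfy (4). The same holds for $\bar y$.

Apply Lemma 2.3 to $G/H$ acting on $\bar V_\Omega$. It gives $\bar v=0$ and, after translating $y$, also $\bar y=\bar x$. From now on let $w$ denote either $y-x$ or $v$, so that $\bar w=0$.

*Step 2.* By (4), $|J|-1\le2(s-1)$. So Lemma 2.2(i) gives a polynomial $q$ of degree $\le2$ on $\bar V_\Omega$ with $q(\bar x)=1$ and $q(g_i\bar x)=0$ for $i>1$.

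For any alternating bilinear form $\omega$, the function $\omega(z,Nz)$ is $H$-invariant. Hence
$$\sum_iq(g_i\bar z)\,\omega(g_iz,Ng_iz)$$
is a $G$-invariant of degree at most $4\le h+1$. At $z=x+\tau w$ its value is $\omega(x,Nx)+\tau\,\omega(w,Nx)$. For either meaning of $w$, we conclude that $\omega(w,Nx)=0$ for all $\omega$. Thus $w=\tau_0Nx$ for some $\tau_0\in\Omega$.

*Step 3.* The polynomial $P(\tau)=\prod_{c\in C}(\tau+c)$ is additive and separable, and its roots are the elements of $C$. It satisfies $P(\chi(g)\tau)=\chi(g)^hP(\tau)$.

For a linear form $\ell$, the norm $\nu_\ell(z)=\prod_{c\in C}\ell(z+cNz)$ is $H$-invariant. Additivity of $P$ gives
$$\nu_\ell(z+\tau Nz)=\nu_\ell(z)+P(\tau)\,\ell(Nz)^h.$$
For an affine function $a$ on $\bar V_\Omega$, form the $(h+1)$-invariant
$$I(z)=\sum_ia(g_i\bar z)\,\nu_\ell(g_iz).$$
Since $g_iN=\chi(g_i)Ng_i$, we obtain
$$I(x+\tau Nx)=I(x)+P(\tau)\sum_ia(g_i\bar x)\,\ell(g_iNx)^h.\tag{5}$$

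By (4), as $a$ varies, the vectors $(a(g_i\bar x))_i$ fill a subspace of $\Omega^t$ of dimension $>t/2$. So do the vectors $(\ell(g_iNx))_i$ as $\ell$ varies. So do the coordinatewise $h$-th powers of the latter, because $\xi\mapsto\xi^h$ is an automorphism of $\Omega$.

Two subspaces of dimension $>t/2$ cannot be orthogonal. We can therefore choose $a$ and $\ell$ so that the sum in (5) is nonzero.

For $w=y-x$, equation (5) now gives $P(\tau_0)=0$, so $y\in Hx$. For $w=v$, it gives $\tau_0P'(0)=0$, so $v=0$. This proves Theorem A. ∎

## 5. Arbitrary orbits

A finite family of nonzero vectors is *connected* if it has no partition into two nonempty parts whose spans meet only in $0$. Every such family is uniquely partitioned into maximal connected subfamilies, called its components. Its span is the direct sum of their spans.

We use the splitting theorem of Lovitz and Petrov [LP], valid over any field. *If a family of nonzero product tensors $u_{a,1}\otimes\dots\otimes u_{a,l}$ is connected, then its rank is at least*
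$$1+\sum_{i=1}^l\big(\operatorname{rk}\{u_{a,i}\}_a-1\big).$$

For a finite set $Z\subset V$, write $r_j(Z)$ for the rank of $\{\hat z^{\otimes j}:z\in Z\}$. This is the dimension of the space of functions on $Z$ given by polynomials of degree $\le j$.

**Lemma 5.1.** *Suppose $\operatorname{char}k\nmid n$. Let $x,y\in V$ lie in different orbits, and suppose all invariants of degree $\le d$ agree at them, where $d\ge1$. After replacing $y$ by a translate, there is a subgroup $H\ne1$ such that $Z=Hx\cup Hy$ has the following properties.*

*(i) $\sum_{g\in H}f(gx)=\sum_{g\in H}f(gy)$ for all polynomials $f$ of degree $\le d$.*

*(ii) $\sum_i(r_{d_i}(Z)-1)\le2|H|-2$ whenever $d=d_1+\dots+d_l$ with all $d_i\ge1$.*

*Proof.* The entries of $\sum_g\widehat{gz}^{\otimes d}$ are invariants of degree $\le d$ in $z$. Hence
$$\sum_{g\in G}\widehat{gx}^{\otimes d}=\sum_{g\in G}\widehat{gy}^{\otimes d}.$$
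This relation holds separately on each component of the family $\{\hat z^{\otimes d}:z\in Gx\cup Gy\}$. The group $G$ permutes these components.

Let $Z$ be the set of points in the component of $x$, and let $H$ be its stabilizer. Then $gx\in Z$ if and only if $g\in H$. Restricted to $Z$, the left side of the relation has first entry $|H|\ne0$. So $Z$ meets $Gy$, and we may assume $y\in Z$. Then $gy\in Z$ if and only if $g\in H$. Thus $Z=Hx\cup Hy$, and the restricted relation is (i). Since $x\ne y$, (i) forces $H\ne1$.

The coefficients in the restricted relation are, up to sign, orders of stabilizers. They are therefore nonzero in $k$, and $r_d(Z)\le|Z|-1\le2|H|-1$. Now (ii) follows from the splitting theorem applied to $\hat z^{\otimes d_1}\otimes\dots\otimes\hat z^{\otimes d_l}$. ∎

**Proof of Theorem D.** Put $d=\lfloor3n/\rho(x)\rfloor\ge3$, and suppose $y\notin Gx$. Take $H$ and $Z$ from Lemma 5.1, and put $h=|H|$ and $r=r_1(Z)\ge2$. Then $\rho(x)\le rn/h$. Property (ii) with all $d_i=1$ gives $d(r-1)\le2(h-1)$. In particular, $r\le h$.

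If $r\ge3$, inequality (2) gives $d+1\le3h/r\le3n/\rho(x)$. This contradicts the choice of $d$.

If $r=2$, then $Z$ lies on an affine line. The group $H$ preserves this line and fixes the barycentre of $Hx$. Let $\theta$ be an affine function restricting to a coordinate on the line centred at that point. Then $H$ acts on this coordinate through the group of all $e$-th roots of unity, for some $e\mid h$.

We have $e\le h\le3n/\rho(x)$, so $e\le d$. Property (i) with $f=\theta^e$ gives $\theta(x)^e=\theta(y)^e$. Hence $y\in Hx$, a contradiction. ∎

## 6. Proof of Theorem B

Write $jX$ for the $j$-fold sumset of $X$. "Progression" means arithmetic progression. We use four classical results. In the first three, $X$ and $Y$ are nonempty subsets of $\mathbb Z/p$.

- **Cauchy–Davenport.** $|X+Y|\ge\min(p,|X|+|Y|-1)$.
- **Vosper** [Vo]. If $|X|,|Y|\ge2$ and $Y$ is not a progression, then $|X+Y|\ge\min(p-1,|X|+|Y|)$.
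- **Hamidoune–Rødseth** [HR]. If $|X|,|Y|\ge3$ and $7\le|X+Y|=|X|+|Y|\le p-4$, then $Y$ lies in a progression with $|Y|+1$ terms.
- **Kemperman** [Ke, Thm. 2.1]. Let $X,Y$ be finite subsets of an abelian group with $|X|,|Y|\ge2$ and $|X+Y|=|X|+|Y|-1$. Then $X+Y$ is a progression or contains a coset of a nonzero subgroup.

### 6.1 Setup

Let $\Lambda$ be the kernel of the map $\mathbb Z^S\to\mathbb Z/p$ that sends the basis vector indexed by $s$ to $s$. Let $\Lambda_d$ be the subgroup generated by the nonnegative vectors of $\Lambda$ with coordinate sum $\le d$. By [BGHR, Lemmas 2.6 and 2.12], $\beta\le d$ if and only if $\Lambda_d=\Lambda$. So $\beta$ depends only on $S$, and we may take $k=\mathbb C$ and $V=\mathbb C^S$.

Put $A=S\cup\{0\}$. For a given $d$, let $\Gamma=\mathbb Z^S/\Lambda_d$, with its projection $\pi:\Gamma\to\mathbb Z/p$. Then $\beta\le d$ if and only if $|\Gamma|=p$.

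Let $e_s\in\Gamma$ be the class of the basis vector indexed by $s$, put $e_0=0$, and let $E=\{e_a:a\in A\}$. Then $E$ generates $\Gamma$, and $dE\cap\ker\pi=\{0\}$. Consequently,
$$(d-j)A=\mathbb Z/p\quad\Longrightarrow\quad\pi\text{ is injective on }jE.\tag{6}$$
Indeed, suppose $u,u'\in jE$ have the same image. Choose $w\in(d-j)E$ with $\pi(w)=-\pi(u)$. Then $u+w=0=u'+w$.

Next, suppose $\beta>d$. Choose a character $\psi:\Gamma\to\mathbb C^\times$ that is nontrivial on $\ker\pi$. The points $x=(1,\dots,1)$ and $y=(\psi(e_s))_{s\in S}$ agree on all invariant monomials of degree $\le d$. They differ on some invariant Laurent monomial, so they lie in different orbits.

In Lemma 5.1 we must have $H=G$. Linear independence of characters gives $r_j(Z)\ge r_j(Gx)=|jA|$. Therefore, for positive $d_1,d_2,d_3$ with sum $d$,
$$\beta>d\quad\Longrightarrow\quad|d_1A|+|d_2A|+|d_3A|\le2p+1.\tag{7}$$

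### 6.2 The inequality

Theorem C gives
$$\beta\le\lfloor2(p-1)/m\rfloor+1.\tag{8}$$
For $m=2\kappa$ the right side equals $\lceil p/\kappa\rceil$. For $m=1$ we have $\beta=p$.

So let $m=2\kappa-1$ with $\kappa\ge2$, and put $d=\lceil p/\kappa\rceil$. Since $|A|=2\kappa<p$ and $p$ is prime,
$$d\ge3,\qquad(d-1)\kappa<p,\qquad d\kappa\ge p+1 .$$
If $d=3$, then $3m\ge2p-1$, and (8) gives $\beta\le3$.

Now let $d\ge4$, and suppose for a contradiction that $\beta>d$. Then $\Gamma$ is infinite or has order at least $2p$. We have
$$(d-2)m=d\kappa-2+(d-4)(\kappa-1)\ge p-1 .$$
By Cauchy–Davenport, $(d-2)A=\mathbb Z/p$. By (6), $\pi$ is injective on $2E$.

*Case 1: $A$ is a progression.* After multiplying by a unit, $A=\{-u,\dots,v\}$ with $0\le u\le v$. Since $u+v=2\kappa-1$, we have $v\ge\kappa$.

Injectivity on $2E$ gives $e_{j+1}=e_j+e_1$ for $-u\le j<v$. Hence $e_j=je_1$ for all $j\in A$. Since $dv\ge p$, the integer $p$ is a sum of at most $d$ integers from $\{1,\dots,v\}$. So $pe_1=0$ and $|\Gamma|=p$, a contradiction.

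*Case 2: $A$ is not a progression and $d\ge5$.* Write $d=d_1+d_2+d_3$ with $1\le d_i\le(d-1)/2$. Then $d_i|A|\le(d-1)\kappa<p$. Vosper's theorem and induction give $|d_iA|\ge d_i|A|$. Hence
$$\sum_i|d_iA|\ge2d\kappa\ge2p+2,$$
contradicting (7).

*Case 3: $A$ is not a progression and $d=4$.* Here $2A=\mathbb Z/p$. So (7) with $(d_1,d_2,d_3)=(2,1,1)$ gives $2|A|\le p+1$. Also $2|A|=4\kappa\ge p+1$. Therefore $|2E|=p=2|E|-1$, and Kemperman's theorem applies.

Suppose $2E$ contains a coset of a nonzero subgroup $Q$. Then $\pi$ is injective on $Q$, so $|Q|=p$. Since $0\in2E$, we get $2E=Q$. Hence $\Gamma=Q$, a contradiction.

So $2E=\{jb:j\in I\}$ for some $b\in\Gamma$ and some interval $I$ of $p$ consecutive integers containing $0$. Since $E\subseteq2E$, the element $b$ generates $\Gamma$, and $E=\{jb:j\in E'\}$ for some $E'\subseteq I$.

The order of $b$ is at least $2p$, so $j\mapsto jb$ is injective on $I+I$. Thus $|E'+E'|=2|E'|-1$. A finite set of integers with this property is a progression. So $A$ is a progression, a contradiction.

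This proves $\beta\le\lceil p/\kappa\rceil$.

### 6.3 The equality cases

Suppose $S\subseteq\{\pm1,\dots,\pm\kappa\}$. Then every nonnegative relation of length $d<p/\kappa$ holds in $\mathbb Z$. So $\Lambda_d$ has rank less than $m$, and equality holds in the theorem.

Conversely, let $p>21\kappa^3$, and suppose that no unit multiple of $S$ lies in $\{\pm1,\dots,\pm\kappa\}$. Then $m\ge2$, so $m\ge\kappa+1$. We show that $\beta<\lceil p/\kappa\rceil$.

*First suppose that $A$ lies in no progression with $2\kappa+1$ terms.* Vosper's theorem, together with the Hamidoune–Rødseth theorem when $m$ is odd, gives
$$|(j+1)A|\ge\min(p-3,\ |jA|+2\kappa+1)\qquad(j\ge1).$$
Hence $|jA|\ge p-3$ for $j=\lceil p/(2\kappa+1)\rceil$. By Cauchy–Davenport, $(j+2)A=\mathbb Z/p$. So the monomials of degree $\le j+2$ realize every character of $G$, and $D\le j+2$. By Theorem C,
$$\beta\le2D+1\le\frac{2p}{2\kappa+1}+7<\frac p\kappa,$$
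where the last step uses $p>7\kappa(2\kappa+1)$.

*Now suppose that $A$ lies in such a progression.* After multiplying by a unit, we may regard $A$ as a set of integers containing $0$ and lying among $2\kappa+1$ consecutive integers. We may also assume that its largest element $v$ has maximal absolute value. By our hypothesis on $S$, we have $\kappa+1\le v\le2\kappa$. Since $|A|\ge\kappa+2$, the set $A$ contains two consecutive integers $a$ and $a+1$.

Take $d=\lceil p/\kappa\rceil-1$. The bound on $p$ gives
$$d\ge\frac p{\kappa+1}+9\kappa .$$
Since $m\ge\kappa+1$, Cauchy–Davenport gives $(d-2\kappa-1)A=\mathbb Z/p$. By (6), $\pi$ is injective on $(2\kappa+1)E$. Hence, for $s\in A$,
$$e_s+se_a=se_{a+1}\quad(s>0),\qquad e_s+|s|e_{a+1}=|s|e_a\quad(s<0).$$
So $e_s=sb$ for all $s\in A$, where $b=e_{a+1}-e_a$.

The set $A$ generates $\mathbb Z/v$. So some sum $\sigma$ of at most $v-1$ elements of $A$ is congruent to $p$ modulo $v$, and $|\sigma|<v^2<p$. Adding $(p-\sigma)/v$ copies of $v$ expresses the integer $p$ as a sum of at most $p/v+2v\le d$ elements of $A$. Hence $pb=0$, so $|\Gamma|=p$ and $\beta\le d$. ∎
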